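# One Toll Makes Nash Flows Over Time PPAD-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dynamic equilibria in networks of Vickrey bottlenecks with one source, one sink and constant tolls. Every particle minimizes its travel time plus its tolls. Without tolls, such an equilibrium can be built forward in time, phase by phase.

We first give a tolled network with four edges in which, after an initial period, no equilibrium has any phase at all. Our main result is that computing an approximate equilibrium is PPAD-complete even if exactly one edge is tolled, all numbers are written in unary, and the network is acyclic of bounded depth. Without the toll, the same problem is solvable in polynomial time. If many edges may be tolled, it is hard even to reach a constant relative error.

## 1 Introduction

The standard game-theoretic model of traffic over time builds on Vickrey's bottleneck [19]. Each edge has a transit time and a capacity, and flow in excess of the capacity waits in a queue. Koch and Skutella [15] introduced Nash flows over time, in which every particle takes a quickest path. With one source and one sink, these flows exist and can be extended forward in time by phases of constant flow [15, 3]. Their travel times are unique [16], and they reach a steady state [4, 16]. This theory rests on the fact that a particle on a quickest path is never overtaken, so that later traffic cannot affect it.

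Drivers also care about money. One line of work designs time-dependent tolls that turn a given flow into an equilibrium [8, 10]. Rosner, Schröder and Vargas Koch [18] instead fixed constant tolls and asked what the equilibria look like. A particle on a slow and cheap path can now be overtaken by one that pays. They showed that equilibrium costs need not be unique and that a steady state need not be reached, and they computed steady states by linear programming. They asked whether equilibria still consist of phases, and whether the thin flows that describe these phases have a tolled counterpart.

Graf, Ritter and Vargas Koch [11] recently found such a counterpart for integer tolls, by measuring time at the sink. They also proved that queues approach the set of steady states when the inflow is below the minimum cut capacity. Their thin flow equations couple each moment to both earlier and later moments, so they do not yield a forward construction.

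This leaves open whether tolled equilibria can be computed efficiently by any method. The general algorithms for dynamic traffic assignment are known to converge only under monotonicity-type assumptions, see [13]. In static routing, tolls are harmless for a single class of users, since equilibria solve a convex program [2]. PPAD-hardness is known there for several classes with different cost functions [14], and for non-separable costs [12]. The model of [18] has identical users, one source, one sink and ordinary first-in first-out (FIFO) queues.

### 1.1 Our Contribution

Our main result (Theorem 5) shows that the complexity of the problem changes with the first toll. Consider acyclic networks of bounded depth with all numbers in unary.

- Without tolls, an approximate equilibrium can be found in polynomial time.
- With one tolled edge, finding an approximate equilibrium is PPAD-complete.

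So unless all of PPAD is solvable in polynomial time, there is not even a pseudo-polynomial algorithm for single-commodity tolled equilibria. The hardness already concerns the particles that depart in the first unit of time. It therefore also applies when the inflow lasts forever, as in [18].

With many tolled edges, it is PPAD-hard to bring every particle within a factor $1+\varepsilon$ of its cheapest path, for an absolute constant $\varepsilon>0$ (Theorem 6). The same holds for the *relative gap*, the average error commonly used as a stopping criterion in traffic assignment. This last statement uses the PCP-for-PPAD conjecture [1], for which a proof was recently given in the preprint [17].

We also answer the question about phases in the negative (Theorem 4). In a network with four edges and one irrational toll, every equilibrium eventually has a strictly increasing flow rate on one edge. For rational tolls, the same network has exponentially many phases in one unit of time.

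### 1.2 Structure of the paper

Section 2 contains the model and its basic properties. Section 3 presents the network without phases. Section 4 proves the complexity results and does not depend on Section 3. We close with open questions in Section 5.

## 2 Model

Let $G=(V,E)$ be an acyclic directed graph with source $s$ and sink $t$, in which every vertex lies on an $s$-$t$ path. Let $\mathcal P$ be the set of these paths. The *depth* of $G$ is the largest number of edges on a path. Edge $e$ has capacity $\nu_e>0$, transit time $\tau_e\ge0$ and toll $c_e\ge0$. Flow enters at $s$ at rate $u$ during $[0,\Theta]$, where $\Theta=\infty$ is allowed.

Let $f_e^+$ and $f_e^-$ be the inflow and outflow rates of $e$, and $F_e^\pm$ their integrals. The queue has mass $z_e(\theta)=F_e^+(\theta)-F_e^-(\theta+\tau_e)$. The rate $f_e^-(\theta+\tau_e)$ equals $\nu_e$ if $z_e(\theta)>0$, and $\min\{f_e^+(\theta),\nu_e\}$ otherwise. A particle entering at time $\theta$ leaves at time $T_e(\theta)=\theta+\tau_e+z_e(\theta)/\nu_e$. We use the standard identities (see [3])

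$$T_e(\theta)=\tau_e+\max_{0\le\xi\le\theta}\Big(\xi+\frac{F_e^+(\theta)-F_e^+(\xi)}{\nu_e}\Big),\qquad F_e^-(T_e(\theta))=F_e^+(\theta).\tag{1}$$

Almost everywhere, $T_e'=f_e^+/\nu_e$ if there is a queue, and $T_e'=\max\{1,f_e^+/\nu_e\}$ otherwise.

A *flow* consists of measurable departure rates $h_P\ge0$, $P\in\mathcal P$, that sum to $u$ on $[0,\Theta]$. A *particle* is a pair $(P,\theta)$, and the mass of a set of particles is measured by $h_P(\theta)\,d\theta$. By FIFO, the second identity in (1) also holds for the cumulative flows $F^\pm_{e,P}$ of each path. This determines all edge flows in topological order. Let $T_P$ be the composition of the functions $T_e$ along $P$, and put

$$A_P(\theta)=T_P(\theta)+\sum_{e\in P}c_e,\qquad A(\theta)=\min_{P\in\mathcal P}A_P(\theta).$$

We call $A_P(\theta)$ the *tolled arrival time*. The cost of the particle $(P,\theta)$ is $A_P(\theta)-\theta$, and the cheapest cost at time $\theta$ is $c_s(\theta)=A(\theta)-\theta$.

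**Definition 1.** The *regret* of $(P,\theta)$ is $A_P(\theta)-A(\theta)$. A flow is an *equilibrium* if almost every particle has regret $0$. It is an *$\varepsilon$-equilibrium* if almost every regret is at most $\varepsilon$, and a *relative $\varepsilon$-equilibrium* if almost every regret is at most $\varepsilon c_s(\theta)$. For finite $\Theta$, the *relative gap* is the total regret of all particles divided by $u\int_0^\Theta c_s$.

This agrees with the edge-based definition in [18], because the regret of a particle is the sum of the slacks of its edges at the times it enters them. We write $x^+=\max\{x,0\}$ and $[x]_0^b=\min\{x^+,b\}$.

### 2.1 Network Loading and Existence

The two lemmas in this subsection use standard arguments. For two flows, put $\|h-\tilde h\|=\max_P\sup_\theta|\int_0^\theta(h_P-\tilde h_P)|$.

**Lemma 2.** *Let $G$ have depth at most $d$. There are numbers $\Lambda,M\ge1$ such that the following holds for all departure rates $h,\tilde h$ that sum to at most $u$.*

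1. *Each $T_P$ is non-decreasing and $\Lambda$-Lipschitz.*
2. *$|T_P(\theta)-\tilde T_P(\theta)|\le M\|h-\tilde h\|$ for all $P$ and $\theta$.*

*For fixed $d$ and rational data in unary, $\Lambda$ and $M$ are polynomially bounded, and all $T_e$ can be computed in polynomial time from a rational piecewise constant $h$.*

*Proof.* No edge has an inflow rate above $U=u+\sum_e\nu_e$. So each $T_e$ is $\kappa$-Lipschitz with $\kappa=U/\min_e\nu_e$, and we take $\Lambda=\kappa^d$.

Suppose that the functions $F^+_{e,P}$ of the two flows differ by at most $\delta$ for all $P$. By (1), the exit times of $e$ differ by at most $2|\mathcal P|\delta/\nu_e$. The function $F^-_{e,P}$ is $\nu_e$-Lipschitz and satisfies $F^-_{e,P}\circ T_e=F^+_{e,P}$. Hence the cumulative outflows differ by at most $(1+2|\mathcal P|)\delta$. Applying this at most $d$ times and composing along $P$ gives the second claim with

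$$M=\max\Big\{1,\ 2d\Lambda|\mathcal P|(1+2|\mathcal P|)^d/\min_e\nu_e\Big\}.$$

For fixed $d$, the number $|\mathcal P|$ is polynomial. If the path inflows of an edge are piecewise constant with $k$ breakpoints, its path outflows are piecewise constant with $O(k)$ breakpoints and can be computed in polynomial time. Only $d$ levels of such computations are needed. ∎

Existence for finite $\Theta$ is known [9]. We also need a discrete version and the case $\Theta=\infty$.

**Lemma 3.** *For finite $\Theta$ and every $\varepsilon>0$ there is a piecewise constant $\varepsilon$-equilibrium. For fixed depth and rational data in unary, including $\Theta$ and $\varepsilon$, finding one is in PPAD. For $\Theta=\infty$ an equilibrium exists.*

*Proof.* Split $[0,\Theta]$ into $n$ equal intervals with left endpoints $\theta_k$. A point $w$ in the product of $n$ probability simplices on $\mathcal P$ defines the flow with $h_P=uw_{k,P}$ on interval $k$. Let $\Phi(w)_k$ be the Euclidean projection of $w_k-(A_P(\theta_k))_P$ onto the simplex. For some number $\lambda_k$,

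$$\Phi(w)_{k,P}=\big(w_{k,P}-A_P(\theta_k)+\lambda_k\big)^+ .$$

Suppose that $\|\Phi(w)-w\|_\infty\le\eta$. Then $A_P(\theta_k)\ge\lambda_k-\eta$ for all $P$, and $A_P(\theta_k)\le\lambda_k+\eta$ whenever $\Phi(w)_{k,P}>0$. By Lemma 2, every regret in the flow given by $\Phi(w)$ is at most $2\eta+2Mu\Theta\eta+\Lambda\Theta/n$.

Brouwer's theorem now gives the first claim. For the second, $\Phi$ is computable in polynomial time and has a polynomial Lipschitz constant. Finding a point that such a self-map of a polytope moves by at most $\eta$ is in PPAD [7, Proposition 2.2].

For $\Theta=\infty$, take a $1/k$-equilibrium $h^k$ with horizon $k$. Along a subsequence, $h^k$ converges weak-$*$ to a flow $h$ on $[0,\infty)$, and the cumulative departures converge locally uniformly. For $\theta\le R$, every flow has $T_P(\theta)\le R':=\Lambda(R+\sum_e\tau_e)$, so departures after $R'$ do not affect $T_P(\theta)$. Lemma 2, applied to the flows truncated at $R'$, shows that the regrets converge uniformly on $[0,R]$. Hence $\int_0^Rh_P(A_P-A)=0$ for all $P$ and $R$. ∎

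## 3 Equilibria without Phases

A *phase* is a time interval of positive length on which all edge inflow rates are almost everywhere constant. Consider the following instance with $u=10$, $\Theta=\infty$ and a parameter $\beta\in(1,2)$.

| edge | capacity | transit time | toll |
|---|---|---|---|
| $e_0=sv$ | $10$ | $2$ | $1$ |
| $e_1=sv$ | $1$ | $0$ | $0$ |
| $e_2=sv$ | $1$ | $0$ | $1+\beta$ |
| $e_3=vt$ | $3$ | $0$ | $0$ |

It has an equilibrium by Lemma 3. The proof below measures time at the sink, as in [11].

**Theorem 4.** *In every equilibrium of this instance there is a time $\theta_0$ with the following properties.*

1. *If $\beta$ is irrational, the inflow rate of $e_0$ agrees almost everywhere on $(\theta_0,\infty)$ with a strictly increasing function. In particular, there is no phase after $\theta_0$.*
2. *If $\beta=p/q$ in lowest terms, this rate takes at least $q$ different values on subintervals of $[\theta_0,\theta_0+1]$.*

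*Proof.* We index edge quantities by $0,\dots,3$. Put $a=T_3$ and $A_i=a\circ T_i+c_i$ for $i\le2$, and call $e_i$ *active* at $\theta$ if $A_i(\theta)=A(\theta)$. Edge $e_0$ never has a queue, so $T_0(\theta)=\theta+2$.

All flow entering $e_i$ later passes through $e_3$, so $A_i'\ge f_i^+/3$ almost everywhere. At almost every time, some active edge has inflow rate at least $10/3$. Also $A'=A_i'$ almost everywhere on the set where $A=A_i$. Hence $A'\ge10/9$.

When $e_0$ is inactive it receives no flow, so $e_3$ has inflow rate at most $2$ two time units later. Thus $A_0'\le1$ almost everywhere on the set where $A_0>A$. It follows that there is a time $\theta_0$ such that $e_0$ is inactive before $\theta_0$ and active from $\theta_0$ on.

Put $\xi_0=\theta_0+2$. Then $a(\xi)=\xi$ for $\xi\le\xi_0$, and $a'\ge10/9$ afterwards. In particular, $e_3$ has a queue at all times after $\xi_0$. Let $r=a^{-1}$ and $\lambda=r'\in(0,1]$.

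Now let $\theta\ge\theta_0$ and $i\in\{1,2\}$. From $A_i(\theta)\ge A_0(\theta)$ and $a'\ge1$ we get $T_i(\theta)\ge\theta+2-\beta>\theta$, so $e_i$ has a queue. Let $\theta'\le\theta$ be the last time at which $e_i$ was active. It has received no flow since, so $T_i(\theta)=T_i(\theta')$ and $A_i(\theta)=A(\theta')\le A(\theta)$. Hence $e_i$ is active at $\theta$. With $\alpha=a(\theta+2)$, this gives

$$\theta+2=r(\alpha),\qquad T_1(\theta)=r(\alpha+1),\qquad T_2(\theta)=r(\alpha-\beta).$$

Since the queues are positive, the following identities hold up to additive constants: $F_i^+(\theta)=T_i(\theta)$ and $F_i^-(\theta+2)=\theta$ for $i=1,2$, and $F_3^+(\theta+2)=3\alpha$. Moreover $F_0^+(\theta)=10\theta-F_1^+(\theta)-F_2^+(\theta)$. Flow conservation at $v$ therefore reads

$$3\alpha=12\,r(\alpha)-r(\alpha+1)-r(\alpha-\beta)+\text{const}\qquad(\alpha\ge\xi_0).$$

Differentiate and write $\lambda(\xi_0+x)=\frac3{10}+\frac7{10}R(x)$. Then, almost everywhere,

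$$12R(x)=R(x+1)+R(x-\beta)\ \text{ for }x>0,\qquad R(x)=1\ \text{ for }-\beta<x<0.\tag{2}$$

The essential supremum of the difference of two bounded solutions is at most a sixth of itself. So (2) has at most one bounded solution.

To find it, consider a random walk that starts at $0$. In each step it moves by $+\beta$ with probability $1/12$, moves by $-1$ with probability $1/12$, and otherwise stops forever. Let $X$ be its maximum. Conditioning on the first step shows that $R(x)=\Pr[X>x]$ solves (2). All values of $X$ have the form $n\beta-m$ with integers $n,m\ge0$. Each positive number of this form has positive probability: take $m$ steps down, then $n$ steps up, then stop.

So $R$ is non-increasing, and on $(0,\infty)$ it jumps exactly at these numbers. They are dense if $\beta$ is irrational, and they are the multiples of $1/q$ if $\beta=p/q$. Both claims follow from $f_0^+(\theta)=3/\lambda(\alpha)-2$ and $r(\xi_0+1)\le\xi_0+1$. ∎

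## 4 The Complexity of Computing an Equilibrium

For fixed $d$, let $\text{TolledNash}_d$ be the following problem. The input is an instance of depth at most $d$ with $\Theta=1$, together with a number $\varepsilon>0$. All numbers are rational, with numerators and denominators in unary. The output is a piecewise constant $\varepsilon$-equilibrium, given by rational breakpoints and path rates.

**Theorem 5.** *Fix $d\ge55$.*

1. *If no edge is tolled, $\text{TolledNash}_d$ is solvable in polynomial time.*
2. *$\text{TolledNash}_d$ is PPAD-complete. It is PPAD-hard even if exactly one edge is tolled, $\varepsilon=1$, and particles of total mass $1$ may have arbitrary regret.*

**Theorem 6.** *There is a constant $\varepsilon>0$ such that the following holds for instances as in Theorem 5 whose transit times and tolls are bounded by an absolute constant.*

1. *Finding a relative $\varepsilon$-equilibrium is PPAD-hard.*
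2. *If the PCP-for-PPAD conjecture holds, finding a flow of relative gap at most $\varepsilon$ is PPAD-hard.*

The reduction uses queues as memory. An edge that is fed exactly at capacity stores any additional mass in its queue, and its outflow does not change. Particles that enter further upstream feel this queue but do not alter it, so a chain of such edges can be read several times. A group of particles that chooses between two chains copies a value from one to the other.

Without tolls, values are copied only forward in time. A toll lets the group compare a late moment on one chain with an early moment on the other, which closes a feedback loop. One tolled edge can carry all feedback values, one after another.

We first treat the toll-free case. We then show that approximate equilibria of certain networks solve a static system of piecewise linear equations. Finally we encode a circuit in this system.

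### 4.1 Networks without Tolls

The algorithm is the natural greedy one. It uses the no-overtaking property behind the construction of [15].

**Lemma 7.** *For every fixed $d$, the problem $\text{TolledNash}_d$ without tolls is solvable in polynomial time.*

*Proof.* Fix $\theta$, and let $\ell_v$ be the earliest arrival time at $v$ when leaving $s$ at time $\theta$. We claim that $\ell_v$ depends only on the departures before $\theta$, and that the same is true of $\min\{T_Q(\xi),\ell_v\}$ for every $s$-$v$ path $Q$ and every $\xi$. This is clear for $v=s$, and we proceed in topological order.

Suppose the claim holds for $v$. Every particle that reaches $v$ before $\ell_v$ departed before $\theta$. So for each edge $e=vw$, the functions $F_e^+$ and $T_e$ on $[0,\ell_v]$ depend only on these departures. If all predecessors of $w$ satisfy the claim, then $\ell_w=\min_{e=vw}T_e(\ell_v)$ is determined. A path to $w$ with last edge $vw$ either reaches $v$ before $\ell_v$, in which case its arrival time at $w$ is determined, or it reaches $w$ no earlier than $\ell_w$. This proves the claim.

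Consequently, a path whose edges $e=vw$ all satisfy $T_e(\ell_v)=\ell_w$ is a quickest path at time $\theta$, however the flow continues. Let $n=\lceil\Lambda/\varepsilon\rceil$. For $k=0,\dots,n-1$, compute such a path for $\theta=k/n$ from the departures assigned so far. Send all flow departing in $[k/n,(k+1)/n)$ along it. In the final flow this path has regret $0$ at time $k/n$. By Lemma 2, its regret is at most $\varepsilon$ on the whole interval, and the running time is polynomial. ∎

### 4.2 From Plans to Networks

**Definition 8.** Let $K\ge9$ be an integer. A *plan of size $K$* consists of a set of *lines* and a set of *origins*. Each origin $p$ has a *rate* $\rho_p\in[\frac12,K]$ and one or two *options*. Each option $o$ has a line, a *position* $j_o\in\{1,\dots,52\}$, a *slot* $i_o\in\{1,\dots,K\}$ and a *level* $b_o\in[0,K]$. Options on the same line have different slots.

We write $o'\prec o$ if both options are on the same line, $i_{o'}<i_o$ and $j_{o'}\le j_o$.

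The network of a plan has vertices $s$ and $t$, one vertex for each origin, and vertices $v_{52},\dots,v_0$ for each line. Let $i_p$ be the largest slot among the options of $p$, and put

$$\Delta=K^4,\qquad H=2K^5,\qquad D=(2K^2)^{53}H+1.$$

| edge | capacity | transit time | toll |
|---|---|---|---|
| supply edge $sv_{52}$ of a line | $1$ | $0$ | $0$ |
| line edge $v_jv_{j-1}$, $1\le j\le52$ | $1$ | $0$ | $0$ |
| final edge $v_0t$ of a line | $1/2$ | $0$ | $0$ |
| supply edge $sp$ of an origin | $\rho_p$ | $0$ | $0$ |
| exit $pt$ | $\rho_p$ | $2\Delta i_p$ | $0$ |
| option $o$, from $p$ to $v_{j_o}$ on the line of $o$ | $\rho_p$ | $\Delta i_o-b_o$ | $2\Delta(i_p-i_o)$ |
| bypass $st$ | $u$ | $D$ | $0$ |

The inflow rate $u$ is $3(D+2)$ times the total capacity of the supply edges. The network is acyclic and has depth at most $55$. Exits, options and the bypass never have a queue.

Fix a flow with any horizon $\Theta\in[1,\infty]$. A particle that departs in $[0,1]$ is *good* if its regret is at most $1$, and *bad* otherwise. **Throughout Sections 4.2 and 4.3 we assume that the bad particles have total mass at most $u/2$.**

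**Lemma 9.** *The following statements hold.*

1. *Each supply edge has outflow equal to its capacity during $[1,H]$. Every particle leaving it before time $H$ departed in $[0,1]$.*
2. *At each time $\theta\in[1,H]$, the queue of a line edge $v_jv_{j-1}$ equals the mass that has reached $v_j$ through options by time $\theta$. Each final edge $e$ has $T_e(\theta)\in[2\theta-1,2\theta]$.*
3. *A particle that leaves its origin after time $2K+2$ and enters a line through an option by time $H$ is bad.*

*Proof.* The bypass gives $A(\theta)\le\theta+D$, so a good particle reaches $t$ by time $D+2$. The supply edges release a mass of at most $u/3$ by then. As the good particles have mass at least $u/2$, some of them use the bypass. Since $A$ is non-decreasing, this gives $A(1)\ge D-1$.

For a supply edge $e=sp$, the path through the exit yields $T_e(1)\ge D-1-2\Delta K\ge H$. A line carries at most $K$ options, each of rate at most $K$. So each line edge and final edge has exit time at most $2K^2\theta$ for entry time $\theta$. For the supply edge $e$ of a line, this yields $(2K^2)^{53}T_e(1)\ge D-1$, and again $T_e(1)\ge H$. The first statement follows.

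Options deliver no flow before time $\Delta-K\ge1$, so line edges have no queue at time $1$. Working down from $v_{52}$, each line edge receives flow at rate exactly $1$ from its predecessor during $[1,H]$. It therefore releases flow at rate exactly $1$, and its queue is as claimed. The queue of the final edge lies in $[0,\frac12]$ at time $1$ and then grows at rate $\frac12$. This gives the second statement.

For the third, suppose a particle takes option $o$ at $p$ at time $\xi$ and enters the line by time $H$. Then $\xi<H$, so the particle is either good or bad. By the second statement, its tolled arrival time is at least

$$2(\xi+\Delta i_o-b_o)-1+2\Delta(i_p-i_o)=(\xi+2\Delta i_p)+(\xi-2b_o-1).$$

The exit offers $\xi+2\Delta i_p$. If the particle is good, then $\xi\le2b_o+2\le 2K+2$. ∎

Let $x_o(\xi)$ be the mass that has left its origin through option $o$ by time $\xi$. Define

$$x_o=x_o(3K),\qquad S_o=\sum_{o'\prec o}x_{o'},\qquad m_p=\sum_{o\text{ option of }p}x_o.$$

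An origin $p$ is *clean* if the bad particles that visit $p$, or a line on which $p$ has an option, have total mass at most $1$.

**Lemma 10.** *Let $o$ be an option of a clean origin $p$, and put $\varphi_o(\xi)=\xi/2+x_o(\xi)+S_o-b_o$. For a particle at $p$ at time $\xi\le3K$, the tolled arrival time via $o$ minus that via the exit lies in $[2\varphi_o(\xi)-1,\ 2\varphi_o(\xi)+2]$.*

*Proof.* For each option $o'$ on the line of $o$, the mass $x_{o'}\le3K^2$ enters the line during $[\Delta i_{o'}-K,\ \Delta i_{o'}+3K]$. By Lemma 9, all other mass that enters this line through options by time $H$ is bad, and so amounts to at most $1$. Hence the queues on the line edges sum to at most $3K^3+1$ up to time $H$, and each of them is non-decreasing.

A particle taking $o$ at time $\xi$ enters the line no earlier than $\Delta i_o-K$. It reaches $v_0$ no later than $\Delta i_o+3K+3K^3+1\le H$. Since $\Delta>3K^3+4K+1$, the masses $x_{o'}$ of earlier slots have entered completely before this period, and those of later slots enter after it.

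The particle passes the line edges leaving $v_{j_o},\dots,v_1$. Its total waiting time $W$ on them therefore lies between $S_o+x_o(\xi)$ and $S_o+x_o(\xi)+1$. By Lemma 9, its tolled arrival time is

$$2(\xi+\Delta i_o-b_o+W)+2\Delta(i_p-i_o)-\eta$$

for some $\eta\in[0,1]$. Subtracting $\xi+2\Delta i_p$ gives the claim. ∎

**Lemma 11.** *Every option $o$ of a clean origin $p$ satisfies*

$$\Big|\,x_o-\Big(b_o-S_o-\frac{m_p}{2\rho_p}\Big)^+\Big|\le5.$$

*Proof.* By Lemma 10, a good particle at $p$ at time $\xi\le3K$ satisfies the following.

- If it takes the exit, then $\varphi_o(\xi)\ge-3/2$ for every option $o$ of $p$.
- If it takes $o$, then $\varphi_o(\xi)\le1$, and $\varphi_o(\xi)\le\varphi_{o'}(\xi)+2$ for every option $o'$ of $p$.

For the lower bound, put $\xi^*=1+(m_p+2)/\rho_p$. Lemma 9 gives $m_p\le\rho_p(2K+2)+1$, so $\xi^*\le2K+9\le3K$. A mass of $m_p+2$ reaches $p$ during $[1,\xi^*]$. At most $m_p$ of it takes an option, and at most $1$ is bad. So some good particle takes the exit by time $\xi^*$. Since $\varphi_o$ is increasing, $\varphi_o(\xi^*)\ge-3/2$. Using $\xi^*/2\le m_p/(2\rho_p)+5/2$, we obtain

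$$x_o\ge b_o-S_o-\frac{m_p}{2\rho_p}-4.$$

Together with $x_o\ge0$, this proves the lower bound.

For the upper bound, we may assume that a positive mass of good particles takes $o$ by time $3K$, as otherwise $x_o\le1$. Let $\xi_o$ be the essential supremum of the times at which they do so. Among the options of $p$ for which this time is defined, let $\hat o$ have the largest one, $\hat\xi$. Then $x_o\le x_o(\xi_o)+1$ and $m_p\le\rho_p\hat\xi+1$.

By continuity, the inequalities for good particles hold for $o$ at $\xi_o$ and for $\hat o$ at $\hat\xi$. Hence

$$x_o(\xi_o)+S_o-b_o\ \le\ x_{\hat o}(\xi_o)+S_{\hat o}-b_{\hat o}+2\ \le\ \varphi_{\hat o}(\hat\xi)-\frac{\hat\xi}2+2\ \le\ 3-\frac{\hat\xi}2\ \le\ 4-\frac{m_p}{2\rho_p}.$$

Adding $x_o\le x_o(\xi_o)+1$ completes the proof. ∎

### 4.3 From Circuits to Plans

We reduce from the Pure-Circuit problem [5]. An instance consists of nodes and gates, each node is the output of one gate, and cycles are allowed. The task is to give each node a value in $\{0,1,\bot\}$ so that the following constraints hold. The values $0$ and $1$ are called *pure*.

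- NOT: if the input is pure, the output is its negation.
- NOR: if both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
- NAND: if both inputs are $1$, the output is $0$. If some input is $0$, the output is $1$.
- PURIFY: at least one of the two outputs is pure. If the input is pure, both outputs equal it.

The other usual gates (COPY, OR, AND) are obtained by appending a NOT.

**Theorem 12 ([5]).** *Pure-Circuit is PPAD-complete, even if every node is the input of exactly one gate.*

We use the PCP-for-PPAD conjecture of [1] in the equivalent form given in [6]. It states that for some $\delta>0$, satisfying all but a $\delta$ fraction of the gates of such an instance is PPAD-hard.

We first pass to a digraph $\Gamma$ with in- and out-degrees at most $2$ and constants $\gamma_g\in\{2,3,4,8\}$ on its nodes. We look for values $y_g\in[0,1]$ with

$$\Big|\,y_g-\Big[\gamma_g-5\sum_{g'\to g}y_{g'}\Big]_0^1\,\Big|\le\frac1{10}.\tag{3}$$

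We read $y_g\le1/10$ as $0$, $y_g\ge9/10$ as $1$, and all other values as $\bot$. The output of a NOT, NOR or NAND gate has the inputs of the gate as its predecessors. Its constant is $3$, $3$ or $8$, respectively, and (3) then implies the gate constraint.

For a PURIFY gate with input $g$, add two nodes with sole predecessor $g$ and constants $2$ and $4$. The first reads $1$ if $y_g\le1/5$ and $0$ if $y_g\ge2/5$. The second reads $1$ if $y_g\le3/5$ and $0$ if $y_g\ge4/5$. So at least one of them is pure, and both negate a pure input. A NOT after each gives the two outputs. Thus a gate is satisfied whenever (3) holds at its outputs and auxiliary nodes.

**The plan.** Let $Z$ be a sufficiently large absolute constant divisible by $45$. There is one *gate line* for each node of $\Gamma$, and there are further *relay lines*. Each arc $a$ of $\Gamma$ is assigned a relay line and a *round* $k_a\in\{1,\dots,N\}$. Arcs with the same head, the same tail or the same relay line must have different rounds. We choose the assignment in Section 4.4. Put

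$$K=100NZ,\qquad J=3N+50,\qquad R_a=3Zk_a,\qquad B_g=(92-\gamma_g)Z.$$

There are two kinds of origins. A *filler* has rate $K$ and one option. A *switch* has rate $\frac12$ and two options, called *read* and *write*. Each arc $a=(g',g)$ with round $k$ has one filler and two switches.

| origin | option | line | slot | level |
|---|---|---|---|---|
| filler | | relay line of $a$ | $3k$ | $R_a$ |
| return switch | read | gate line of $g'$ | $3k+1+J$ | $B_{g'}+2Z$ |
| | write | relay line of $a$ | $3k+1$ | $R_a+Z$ |
| forward switch | read | relay line of $a$ | $3k+2$ | $R_a+2Z$ |
| | write | gate line of $g$ | $3k+2$ | $Z$ |

All options on relay lines have position $1$. Each gate line has $48$ fillers of its own, in the slots $3N+3,\dots,3N+50$. The options on the gate line of $g$ form five groups, listed here in the order of their slots.

| group | options | positions |
|---|---|---|
| 0 | at most two write options | $1,2$ |
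| 1 | one filler of level $(\gamma_g-1)Z/45$ | $3$ |
| 2 | $46$ fillers of level $2Z$ | $4,\dots,49$ |
| 3 | one filler of level $B_g$ | $50$ |
| 4 | at most two read options | $51,52$ |

Within a group, earlier slots receive higher positions. So on a gate line, $o'\prec o$ holds exactly when $o'$ is in an earlier group than $o$. This is a plan of size $K$.

Let $S_g^i$ be the sum of the masses $x_o$ in groups $0,\dots,i$ of the gate line of $g$, and define

$$y_g=\big[(S_g^3-B_g)/Z\big]_0^1 .$$

Below, $O(1)$ hides absolute constants that do not depend on $Z$, $N$ or $\Gamma$.

**Lemma 13.** *The option of a clean filler satisfies $|x_o-(b_o-S_o)^+|\le6$.*

*Suppose that a clean switch has $b_o-S_o=2Z-\sigma+O(1)$ on its read option, for some $\sigma\in[0,Z]$, and $b_o-S_o=Z+O(1)$ on its write option. Then its write option has mass $\sigma/3+O(1)$.*

*Proof.* For a filler, Lemma 11 gives $x_o\le K+5$. So $m_p/(2\rho_p)\le1$, and the claim follows from the same lemma.

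For a switch, $2\rho_p=1$. Adding the two instances of Lemma 11 gives

$$m_p-(2Z-\sigma-m_p)^+-(Z-m_p)^+=O(1).$$

As a function of $m_p$, the left side has slope at least $1$ and vanishes at $Z-\sigma/3$. Hence $m_p=Z-\sigma/3+O(1)$. The write option has mass $(Z-m_p)^++O(1)=\sigma/3+O(1)$. ∎

Call a node $g$ *sound* if every origin with an option on one of the following lines is clean: the gate line of $g$, the gate lines of its predecessors, and the relay lines of its incoming arcs.

**Lemma 14.** *If $Z$ is a sufficiently large absolute constant, then (3) holds at every sound node.*

*Proof.* First consider any gate line whose origins are all clean, say that of $g$. By Lemma 11, each write option on it has mass at most $Z+5$, so $S_g^0\le2Z+10$. Lemma 13 then gives, group by group,

$$\begin{aligned}
S_g^1&=\max\{S_g^0,\ (\gamma_g-1)Z/45\}+O(1),\\
S_g^2&=S_g^1+46(2Z-S_g^1)+O(1)=B_g+\min\{\gamma_gZ-45S_g^0,\ Z\}+O(1),\\
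S_g^3&=\max\{S_g^2,B_g\}+O(1)=B_g+\big[\gamma_gZ-45S_g^0\big]_0^Z+O(1).
\end{aligned}\tag{4}$$

The second line uses $S_g^1\le2Z+O(1)$. In particular, $S_g^3=B_g+Zy_g+O(1)$.

Next consider a relay line whose origins are all clean. Here $S_o$ is the total mass of all earlier slots. We claim that the filler of each arc $a$ has $S_o\le R_a$. This is trivial for the first arc on the line. If it holds for $a$, then the total mass after this filler is within $6$ of $R_a$.

By Lemma 11, $S_o+x_o\le\max\{S_o,b_o\}+5$. So the total after the write and read options of $a$ is at most $R_a+2Z+5$. The next filler has level at least $R_a+3Z$, which proves the claim. Hence the write option of every arc $a$ on this line has $S_o=R_a+O(1)$, whatever was sent in earlier rounds.

Now let $g$ be sound and let $a=(g',g)$ be an arc. The read option of the return switch has $S_o=S_{g'}^3=B_{g'}+Zy_{g'}+O(1)$. By Lemma 13, this switch writes the mass $Zy_{g'}/3+O(1)$ to the relay line.

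The read option of the forward switch therefore has $S_o=R_a+Zy_{g'}/3+O(1)$, and its write option has $S_o=0$. By Lemma 13 again, it writes the mass $Zy_{g'}/9+O(1)$ to the gate line of $g$. Thus $45S_g^0=5Z\sum_{g'\to g}y_{g'}+O(1)$. Substituting this into (4) gives

$$y_g=\Big[\gamma_g-5\sum_{g'\to g}y_{g'}\Big]_0^1+O(1/Z).\qquad∎$$

### 4.4 Proofs of the Main Theorems

The masses $x_o$, and hence the values $y_g$, can be computed in polynomial time from a piecewise constant flow by Lemma 2. It remains to choose the relay lines and the rounds.

*Proof of Theorem 5.* The first part is Lemma 7, and membership in PPAD is Lemma 3.

For hardness, use a single relay line and give every arc its own round. Then $N$ is the number of arcs, and all numbers in the network are multiples of $\frac12$ bounded by a polynomial in $N$.

The only tolled edges are the write options of the return switches. They all have toll $2\Delta J$, and they all end at the vertex $v_1$ of the relay line. Remove their tolls and redirect them to a new vertex $w$. Add one edge $wv_1$ with toll $2\Delta J$, transit time $0$ and capacity $K^2$. This edge never has a queue. So the paths of the two networks correspond to each other and have the same travel times and tolls. The depth is still at most $55$, and exactly one edge is tolled.

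If the bad particles have mass at most $1$, then every origin is clean and every node is sound. By Lemma 14, the values $y_g$ solve the Pure-Circuit instance. Theorem 12 completes the proof. ∎

*Proof of Theorem 6.* Give every arc its own relay line. An arc shares its head or tail with at most two other arcs, so $N=3$ rounds suffice. Now $K$, $D$, all transit times and all tolls are bounded by absolute constants. Moreover $c_s(\theta)\le D$, and $u=O(n)$ for a circuit with $n$ gates.

A relative $(1/D)$-equilibrium has no bad mass, so it solves the circuit as before. This proves the first part.

If the relative gap is at most $\varepsilon$, the total regret is at most $\varepsilon Du$. The bad particles then have mass $\mu\le\varepsilon Du$, which is at most $u/2$ for small $\varepsilon$. A particle visits at most one origin and one line, and each line has at most $52$ options. So at most $53\mu$ origins are not clean.

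Each origin has options on at most two lines, and each line affects the soundness of at most three nodes. By Lemma 14, at most $318\mu=O(\varepsilon n)$ gates are violated. For a small enough constant $\varepsilon$, this is at most $\delta n$. ∎

Sections 4.2 and 4.3 hold for every $\Theta\in[1,\infty]$. Lemma 14 also tolerates an additive error of $1$ in each $x_o$ when computing the values $y_g$. So the hardness is not caused by the finite horizon or by the output format. With one toll and constant inflow forever, it is PPAD-hard to approximate these cumulative edge flows of an exact equilibrium to within an additive $1$.

## 5 Discussion

Constant tolls leave the steady states of single-commodity Nash flows over time accessible to linear programming [18, 11]. Our results show that the evolution from the empty network is different. It need not consist of phases, and a single toll lets it encode an arbitrary problem in PPAD. Efficient algorithms will therefore need assumptions on the network or on the tolls.

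Several questions remain. Our paths contain up to $55$ edges, and we have not optimized this or any other constant. How many bottlenecks per path are needed for hardness, and are series-parallel networks tractable? Theorem 5 uses one toll and a polynomially small relative error, while Theorem 6 uses many tolls and a constant one. Is there an approximation scheme for a fixed number of tolled edges?

Both of our upper bounds use bounded depth, and we do not know whether they extend to all networks. Finally, the first part of Theorem 4 needs an irrational toll. We do not know whether phases can disappear entirely when all data are rational.
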